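# SCATTERING AT THE ARCHIMEDEAN PLACES AND THE RANGE OF A SUPERTRACE FORMULA

Claude

*Autonomous unpublished manuscript*

Burnol wrote the local term of Weil's explicit formula at a finite place as the supertrace of a Lax–Phillips semi-group. I determine how much of this holds at the infinite places, for a product of Gamma factors of any degree. No scattering system gives the formula for all test functions, however it is graded. But for test functions supported in any prescribed compact set there is a causal system which gives it exactly. Its outgoing space is the Fourier transform of its incoming space, and it has finitely many odd states. I obtain the asymptotic size of the largest possible support, uniformly in the number of odd states and in the cut-off. At the real place, with cut-off at the unit ball, the range $1/X<|u|<X$ requires $(2\pi+o(1))X/\log X$ odd states, and this number is enough.

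**TABLE OF CONTENTS**

Introduction
Gamma factors and Weil's local term
Graded scattering systems and their traces
No supertrace formula on the whole group
Comparison with the cosine transform
A causal scattering matrix for a bounded window
The largest window
The real and the complex field
References

## Introduction

On a $p$-adic field Burnol [Bu99] takes as incoming space the functions on the unit ball with integral zero, and as outgoing space their Fourier transforms. These spaces are orthogonal, and the dilations compress to a semi-group $Z$ on what is left. He declares the indicator function of the ball to be odd. Its orthogonal complement, which is stable under $Z$, is even. His Theorem X is then the identity
$$\operatorname{sTr}Z(f)+f(1)\log q=W(f),$$
where $W$ is Weil's local term and $q$ the cardinality of the residue field. The mechanism is that a $p$-adic Gamma function is a monomial divided by a finite Blaschke product, and the grading separates the numerator from the denominator.

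The explicit formula also has archimedean terms, and one would like the same theorem for them. In full this is false (Theorem I). It becomes true, with no error term, once the support of $f$ is bounded.

To be precise, consider an archimedean local factor of degree $d$, and let $\sigma_0\le\sigma_1\le\dots$ be the distances from its poles to the critical line. For $Q\ge1$, which corresponds to a ball of radius $Q^{-1/2}$, I ask for a causal system with at most $N$ odd states such that
$$\operatorname{sTr}Z(f)=W(f)+f(1)\log Q$$
for all $f$ supported in the window $1/X<|u|<X$. The main result (Theorem IV) is that the supremum of the possible $X$ satisfies
$$X_N(Q)\sim Q\left(\frac{\sigma_N\log(Q\sigma_N^d)}{2\pi d}\right)^{d}\qquad(Q+N\to\infty).$$

On $L^2(\mathbb R)$ and $L^2(\mathbb C)$ the systems which reach this range closely resemble Burnol's (Theorem V). Up to a dilation invariant unitary operator which tends to the identity in norm, the incoming space consists of the functions on the ball whose first moments vanish, and the odd states are the polynomials of low degree.

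Here is the earlier work known to me. Connes's cut-off formula [Co99] holds at every place, with an $o(1)$ at the infinite ones. It has an exact version involving $1-P-\widehat P$, where $P$ is the cut-off and $\widehat P$ its Fourier conjugate (see [ACL26, §8.2]). At an infinite place this operator is not a grading of an interacting space. Connes and Consani [CC21] compress the dilations to Sonin's space and obtain an inequality for test functions of small support. They also showed that the ratio of real local factors is not inner [CC19], but is so modulo compact operators [CC20]. Their remark in [CC20] that its poles violate the Blaschke condition is the last step of Theorem I. Burnol has studied a global causality problem [Bu01], and differential operators attached to a ratio of Gamma functions [Bu06]. Suzuki [Su26] represents the global Weil distribution on a window as a sum over a discrete spectrum, with weights given by a reproducing kernel. In the present problem no weights are available.

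My construction multiplies the ratio of Gamma factors by $D/\overline D$, where $D=1+O(X^{-w})$ imitates a Dirichlet series with a long gap after its first term. That a Dirichlet series can make such a ratio inner is familiar from automorphic scattering [LP76]; see also [Su12]. I find $D$ by solving a Toeplitz equation, and the cost is given by Fuchs's estimate for the first prolate eigenvalue. Conversely, I show that any system which satisfies the formula produces such a $D$, and that the cost cannot be avoided.

## Gamma factors and Weil's local term

Until the last section we work in one isotypical component, with the time $t=\log|u|$ as variable. Thus $f(1)$ above becomes $f(0)$. Put $\widehat f(w)=\int f(t)e^{wt}dt$ and $\tau=\operatorname{Im}w$. The critical line is the imaginary axis, and $L^2=L^2(i\mathbb R,d\tau/2\pi)$. The dilation $U(t)$ is multiplication by $e^{wt}$.

The functions supported in $t\ge0$ give the Hardy space $\mathcal H_{\rm l}$ of the left half-plane. Its orthogonal complement is the Hardy space $\mathcal H_{\rm r}$ of the right half-plane. "Inner" always refers to the left half-plane. We write $A^*(w)=\overline{A(-\overline w)}$, which equals $\overline{A(w)}$ on the axis. For the standard facts on Hardy spaces see [Ni86].

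Let $\Gamma_{\mathbb R}(s)=\pi^{-s/2}\Gamma(s/2)$, and fix
$$L(w)=\prod_{j=1}^d\Gamma_{\mathbb R}(\mu_j+w),\qquad d\ge1,\quad \operatorname{Re}\mu_j>0 .$$
With $w=s-\frac12$, the archimedean factor of every unitary cuspidal automorphic representation of $GL(n)$ has this form. Put
$$\gamma=L/L^*,\qquad H=\gamma'/\gamma,\qquad W(f)=\int\widehat f(i\tau)H(i\tau)\frac{d\tau}{2\pi}.$$
This is the local term of [We52], with the signs of [Bu99]. On the axis $H$ is real and $O(\log(2+|\tau|))$.

List the poles $-\mu_j-2k$ of $L$, with multiplicity, as $b_0,b_1,\dots$, in order of increasing *depth* $\sigma_n=-\operatorname{Re}b_n$. Then $\sigma_N=2N/d+O(1)$. The partial fraction expansion of $\Gamma'/\Gamma$ gives
$$W(f)=-\sum_n\widehat f(b_n)\qquad(f\in C_c^\infty(0,\infty)).\tag{1}$$
Let
$$B_N(w)=\prod_{n<N}\frac{w-b_n}{-w-\overline{b_n}} .$$
As $\Gamma_{\mathbb R}(s+2)=s\Gamma_{\mathbb R}(s)/2\pi$, we have $\gamma B_N=L_N/L_N^*$. Here $L_N$ is obtained from $L$ by adding non-negative even integers to the $\mu_j$, and its poles are $b_N,b_{N+1},\dots$

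**Lemma 1:** Fix $\delta>0$ and an integer $j\ge0$. If $z=-x+i\tau$, with $x\ge j$, is at distance at least $\delta$ from the poles of $L_N$, then
$$|\gamma(z)B_N(z)|\le C^{1+x}(1+x)^{-dx}(1+|\tau|)^{-j},$$
with $C$ independent of $N$. For $x\ge0$ and bounded $\tau$ one has $|\gamma(z)|\ge C^{-1-x}(1+x)^{-dx}$ $\bullet$

**Proof:** A factor of $L_N/L_N^*$ has modulus $|\Gamma_{\mathbb R}(s)/\Gamma_{\mathbb R}(s+2x)|$, where $s=\mu+z$ and $\mu$ is one of the shifted parameters. With $k=\lfloor x\rfloor$ this is
$$\frac{(2\pi)^k}{\prod_{0\le n<k}|s+2n|}\left|\frac{\Gamma_{\mathbb R}(s+2k)}{\Gamma_{\mathbb R}(s+2x)}\right| .$$
Since $\operatorname{Re}(s+2k)>-1$, Stirling's formula bounds the last ratio by a constant. The points $s+2n$ have spacing $2$ and modulus at least $(1+|\tau|)/C$. So the product is at least $C^{-1-k}(k-j)!\,(1+|\tau|)^j$, which gives the upper bound.

If $N=0$ and $\tau$ is bounded, the product is at most $(C(1+x))^k$ and the last ratio is at least $1/(C(1+x))$. This gives the lower bound $\bullet$

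## Graded scattering systems and their traces

A *system* is a pair of orthogonal closed subspaces $\mathcal D_-,\mathcal D_+$ of $L^2$ satisfying the axioms of [LP90]. That is, $\mathcal D_\pm$ is stable under $U(t)$ for $\pm t\ge0$, and its translates have zero intersection and dense union. By the Beurling–Lax theorem this means
$$\mathcal D_-=\theta\mathcal H_{\rm r},\qquad\mathcal D_+=\theta S\mathcal H_{\rm l},$$
with $|\theta|=1$ and with an inner function $S$, the scattering matrix. The interacting space $\mathcal K=(\mathcal D_-\oplus\mathcal D_+)^\perp$ is $\theta\mathcal K_S$, where $\mathcal K_S=\mathcal H_{\rm l}\ominus S\mathcal H_{\rm l}$.

Let $Z(t)$ be the compression of $U(t)$ to $\mathcal K$. It is a contraction semi-group for $t\ge0$, and $Z(-t)=Z(t)^*$. Put $Z(f)=\int f(t)Z(t)dt$.

On a local field the Fourier transform composed with complex conjugation acts in each component as a constant multiple of $\varphi\mapsto\gamma\overline\varphi$. So I call the system *self-dual* if $\mathcal D_+=\gamma\overline{\mathcal D_-}$. This says that $S$ is a constant multiple of $\gamma\overline\theta^{\,2}$.

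A *grading* is an orthogonal decomposition $\mathcal K=\mathcal K_{\rm even}\oplus\mathcal K_{\rm odd}$ in which, as in [Bu99], $\mathcal K_{\rm even}$ is stable under the semi-group. Then $\mathcal K_{\rm even}\oplus\mathcal D_+$ is stable under $U(t)$ for $t\ge0$. Gradings therefore correspond to factorizations $S=B\Theta$ into inner functions, with
$$\mathcal K_{\rm odd}=\theta\mathcal K_B,\qquad\mathcal K_{\rm even}=\theta B\mathcal K_\Theta .$$
The odd part has finite dimension $N$ exactly when $B$ is a Blaschke product of degree $N$. The supertrace is the trace of the even diagonal block minus that of the odd one.

We study the following property, which depends only on the pair $(\Theta,B)$.

> $\mathbf T(Q,X)$: for every $f\in C_c^\infty(-\log X,\log X)$, the operator $Z(f)$ is of trace class and $\operatorname{sTr}Z(f)=W(f)+f(0)\log Q$.

Traces are computed with the time delay, as in [LP78]. For an inner function $\Theta$ let $\kappa_\Theta=\sum|e_j|^2$ on the axis, where $(e_j)$ is an orthonormal basis of $\mathcal K_\Theta$.

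**Lemma 2:** Let $\varphi$ be a bounded function on the axis. If $\varphi\ge0$, its compression to $\mathcal K_\Theta$ has trace $\int\varphi\kappa_\Theta\,d\tau/2\pi$, finite or not. If $\int|\varphi|\kappa_\Theta\,d\tau<\infty$, the compression is of trace class and the same formula holds. The function $\kappa_\Theta$ is locally integrable if and only if $\Theta$ continues analytically across the axis, and then $\kappa_\Theta=\Theta'/\Theta$ $\bullet$

**Proof:** Multiplication by $|\varphi|^{1/2}$, from $\mathcal K_\Theta$ to $L^2$, has squared Hilbert–Schmidt norm $\int|\varphi|\kappa_\Theta\,d\tau/2\pi$. This gives the first two statements.

The reproducing kernel of $\mathcal K_\Theta$ is $(\Theta(w)\overline{\Theta(z)}-1)/(w+\overline z)$. Across any interval where $\Theta$ continues, so do the elements of $\mathcal K_\Theta$, and the diagonal value of the kernel there is $\Theta'/\Theta$.

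Finally, suppose that $\kappa_\Theta$ is locally integrable. Let $\Theta_1$ be the factor of $\Theta$ formed with the zeros and the singular mass lying in a bounded set. Then $\kappa_{\Theta_1}\le\kappa_\Theta$, and $\kappa_{\Theta_1}=\Theta_1'/\Theta_1=O(\tau^{-2})$ at infinity. Hence $\dim\mathcal K_{\Theta_1}=\int\kappa_{\Theta_1}d\tau/2\pi$ is finite, and $\Theta_1$ is a finite Blaschke product $\bullet$

## No supertrace formula on the whole group

For the negative result the grading may be replaced by any bounded operator.

**Theorem I:** There is no system, and no bounded operator $J$ on its interacting space, such that $JZ(f)$ is of trace class with trace $W(f)$ for all $f\in C_c^\infty(0,\infty)$ $\bullet$

**Proof:** Suppose there is one. The poles have finitely many imaginary parts, so a non-zero $f\ge0$ with short enough support has $\widehat f(b_n)\ne0$ for all $n$. These numbers decay exponentially. Applying the hypothesis and (1) to the translates of $f$, we get
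$$\operatorname{Tr}\big(JZ(f)Z(t)\big)=-\sum_n\widehat f(b_n)e^{b_nt}\qquad(t\ge0).$$
Write $JZ(f)=\sum s_j|x_j\rangle\langle y_j|$, with unit vectors $x_j,y_j\in\mathcal K$ and $\sum|s_j|<\infty$. Put $\Omega=\sum s_jx_j\overline{y_j}\in L^1$. The identity says that the integrable function
$$\Omega(w)+\sum_n\widehat f(b_n)\frac{2\sigma_n}{|w-b_n|^2}$$
annihilates $e^{wt}$ for $t\ge0$. These exponentials span a weak-star dense subspace of $H^\infty$ of the left half-plane. So the function also annihilates $e^{wt}S(w)$.

Now $e^{wt}Sx_j$ lies in $\mathcal D_+$ and is orthogonal to $y_j$, so $\Omega$ contributes nothing. Poisson's formula gives
$$\sum_n\widehat f(b_n)S(b_n)e^{b_nt}=0\qquad(t\ge0).$$
Taking the Laplace transform and its residues, we see that $S$ vanishes at every pole of $L$. But the sequence $-\mu_1-2k$ violates the Blaschke condition $\sum|\operatorname{Re}b|/(1+|b|^2)<\infty$. So $S=0$, which is absurd $\bullet$

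## Comparison with the cosine transform

From now on $Q\ge1$, $N\ge0$, and
$$\sigma=\sigma_N,\qquad\ell=\log(Q\sigma^d).$$
We fix $0<\varepsilon<1/10$, put $\eta=\varepsilon\min(\sigma_0,1/d)$, and suppose $\ell$ large. The letter $C$ denotes constants depending only on $L$ and $\varepsilon$. Since $\sigma\ge\sigma_0>0$, constants, fixed powers of $\sigma$, and $C^N$ can all be absorbed in a factor $C^\sigma$. Note also that $\log Q\le\ell+C$, whence $Q^\eta\le C^\sigma e^{\varepsilon\sigma\ell}$.

As is usual for Toeplitz operators (see [MP05]), we compare our symbol with a simpler one. Put
$$G(w)=d^{-dw/2}\Gamma_{\mathbb R}(\tfrac12+dw),\qquad\rho=G/G^*,\qquad h=L/G .$$
Then $\gamma h^*=\rho h$. By Stirling's formula, $\log L$ and $\log G$ are both $\frac{dw}2\log\frac w{2\pi e}+O(\log|w|)$ in the half-plane $\operatorname{Re}w\ge-\eta$. So $h$ and $1/h$ are holomorphic and of polynomial growth there.

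For $c\ge2\pi d$ let
$$u(w)=(c/2\pi d)^{-dw}\rho(w).$$
To an even $\varphi\in L^2(-1,1)$ associate
$$F_\varphi(w)=\int_0^1\varphi(\xi)\xi^{-1/2-dw}d\xi,\qquad\psi(x)=\sqrt{\frac c{2\pi}}\int_{-1}^1\varphi(\xi)e^{-icx\xi}d\xi .$$
The map $\varphi\mapsto F_\varphi$ is a multiple of a unitary map onto $\mathcal H_{\rm l}$. The local functional equation over $\mathbb R$ [Ta50] reads, on the axis,
$$u(w)F_\varphi(w)=\int_0^\infty\psi(x)x^{-1/2+dw}dx.\tag{2}$$

**Lemma 3:** Let $c$ be large. For each $R\in\mathcal H_{\rm r}$ there is $g\in\mathcal H_{\rm r}$ with $ug+R\in\mathcal H_{\rm l}$ and $\|g\|\le e^c\|R\|$ $\bullet$

**Proof:** Let $\lambda(c)$ be the largest eigenvalue of the kernel $\sin c(\xi-\xi')/\pi(\xi-\xi')$ on $(-1,1)$. Fuchs [Fu64] proved that
$$1-\lambda(c)\sim4\sqrt{\pi c}\,e^{-2c}\qquad(c\to\infty).$$
Hence $\int_{|x|>1}|\psi|^2\ge e^{-2c}\|\varphi\|^2$ for large $c$. By (2), the projection of $uF$ to $\mathcal H_{\rm l}$ has norm at least $e^{-c}\|F\|$ for all $F\in\mathcal H_{\rm l}$.

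After complex conjugation, this says that the adjoint of the compression of $u$ to $\mathcal H_{\rm r}$ is bounded below by $e^{-c}$. So this compression has a right inverse of norm at most $e^c$ $\bullet$

In the other direction we use Kaiser's window $\varphi(\xi)=I_0(c\sqrt{1-\xi^2})$, the classical explicit substitute for the first prolate function.

**Lemma 4:** Let $\sigma\ell\le c\le2\sigma\ell$, and let $F=F_\varphi$ for this $\varphi$.

(a) On $\operatorname{Re}w\le\eta$ the function $F$ is holomorphic, has no zero, and satisfies $|F|\le Ce^c$.

(b) On $\operatorname{Re}w=\eta$ one has $uF=F_1+F_2$, where $F_1$ is holomorphic and bounded on $\operatorname{Re}w\ge\eta$, and $|F_2|\le C\sqrt c$.

(c) For $-2\sigma\le\operatorname{Re}w\le0$ and bounded $\tau$ one has $|F(w)|\ge e^c\ell^{-C\sigma}$ $\bullet$

**Proof:** The upper bound follows from $0<\varphi\le e^c$. Integrating the power series of $I_0$ term by term gives
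$$F(w)=\tfrac12\Gamma(s)(c/2)^{-s}I_s(c),\qquad s=\tfrac14-\tfrac{dw}2 .$$
Suppose that $I_s(c)=0$ with $\operatorname{Re}s>0$. Multiply Bessel's equation $(xy')'=(x+s^2/x)y$ for $y=I_s$ by $\overline y$, and integrate over $(0,c)$. This gives
$$\int_0^c x(|y'|^2+|y|^2)\,dx+s^2\int_0^c|y|^2\frac{dx}x=0.$$
So $s^2<0$, which is impossible. This proves (a).

By [GR, 6.677],
$$\psi(x)=\sqrt{\frac c{2\pi}}\;\frac{2\sin(c\sqrt{x^2-1})}{c\sqrt{x^2-1}} ,$$
which is $O(\sqrt c/x)$ for $x\ge1$. Thus (2) continues to $|\operatorname{Re}w|<1/2d$. Cutting the integral at $x=1$ gives (b).

For $\xi^2\le\sigma/c$ we have $c\sqrt{1-\xi^2}\ge c-\sigma$, hence $\varphi(\xi)\ge e^{c-\sigma}/(C\sqrt c)$. Keeping only this part of the integral, and using $\sigma/c\ge1/2\ell$, proves (c) for real $w$. By (a), $\log(Ce^c/|F|)$ is positive and harmonic on $\operatorname{Re}w<\eta$. Harnack's inequality extends (c) to bounded $\tau$ $\bullet$

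## A causal scattering matrix for a bounded window

The direct imitation of [Bu99] would be $\theta=Q^{-w/2}\overline{B_N}$. It fails, because $\gamma\overline\theta^{\,2}=Q^w\gamma B_N^2$ still has poles in the left half-plane. A small correction repairs it.

**Theorem II:** Let $\ell$ be large in terms of $L$ and $\varepsilon$, and let
$$X=e^{-\varepsilon}Q\left(\frac{(1-3\varepsilon)\sigma\ell}{2\pi d}\right)^d .$$
There is a function $D$, holomorphic on $\operatorname{Re}w\ge0$ and satisfying $|D(w)-1|\le e^{-\varepsilon\sigma\ell}X^{-\operatorname{Re}w}$ there, such that
$$\Theta=Q^w\gamma B_N\,D/D^*$$
is inner. The graded system defined by $\Theta$, by $B=B_N$ and by
$$\theta=Q^{-w/2}\,\overline{B_N}\;\overline D/|D|$$
is self-dual, has $N$ odd states, and satisfies $\mathbf T(Q,X)$ $\bullet$

**Proof:** Take $c=(1-3\varepsilon)\sigma\ell$ and $Q_1=e^{-\varepsilon}Q$, so that $u=(Q_1/X)^w\rho$.

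*An auxiliary function.* Fix an integer $n\ge1$ such that $|h|^{\pm1}\le C(1+|w|)^{n-1}$ on $\operatorname{Re}w\ge-\eta$. Put $a=2n+2$ and
$$m(w)=\left(\frac{1-e^{-\varepsilon\zeta/n}}{\zeta}\right)^n,\qquad\zeta=w+\sigma+a+2 .$$
This function is entire, and $e^{\varepsilon w}m$ is bounded on the left half-plane. On $\operatorname{Re}\zeta\ge1$ we have $|m|\asymp|\zeta|^{-n}$. In particular
$$|m/h|\le C/(1+|w|)\qquad(\operatorname{Re}w\ge-\eta).\tag{3}$$
Let
$$E=Q_1^w\gamma B_Nh^*/m=Q_1^w\rho B_Nh/m .$$

Let $\mathcal C$ be the path which goes up the line $\operatorname{Re}z=-\sigma-a$, with a rectangular detour to $\operatorname{Re}z=-\sigma+\eta$ for $|\operatorname{Im}z|\le1+\max|\operatorname{Im}\mu_j|$. All the poles of $E$ in the left half-plane lie to the left of $\mathcal C$. Apply Lemma 1, with $j=0$ on the detour and $j=a$ elsewhere. On $\mathcal C$ it gives
$$|E(z)|\le\frac{C^\sigma Q^{-\sigma+\eta}\sigma^{-d\sigma}}{(1+|\operatorname{Im}z|)^{2}}\le\frac{\beta}{(1+|\operatorname{Im}z|)^2},\qquad\beta=C^\sigma e^{-(1-\varepsilon)\sigma\ell}.$$

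To the right of $\mathcal C$ define
$$R(w)=\frac1{2\pi i}\int_{\mathcal C}\frac{E(z)}{w-z}\,dz .$$
Then $|R(w)|\le C\beta/(1+|w|)$ for $\operatorname{Re}w\ge-\eta$, so $R\in\mathcal H_{\rm r}$. The difference $E-R$ continues to the left of $\mathcal C$ as minus the same integral. This continuation is bounded, since $E$ has the same decay on paths close to $\mathcal C$. Thus $E-R$ is holomorphic and of polynomial growth on the left half-plane.

*The Toeplitz equation.* The function $R/B_N=B_N^*R$ lies in $\mathcal H_{\rm r}$. Lemma 3 provides $g\in\mathcal H_{\rm r}$ with
$$g_1:=ug+R/B_N\in\mathcal H_{\rm l},\qquad\|g\|+\|g_1\|\le Ce^c\beta .$$
We take the solution $g$ of least norm.

By Morera's theorem, the formula $g=(g_1-R/B_N)/u$ continues $g$ to the strip $-\eta\le\operatorname{Re}w\le0$. In that strip $|1/u|\le C(1+|w|)$ and $|1/B_N|\le2^N$. The mean value inequality on discs of radius $\eta/2$ now gives
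$$|g(w)|\le C^\sigma e^c\beta\,(1+|w|)\le C^\sigma e^{-2\varepsilon\sigma\ell}(1+|w|)\qquad(\operatorname{Re}w\ge-\eta/2).$$
Define
$$D=1+X^{-w}g\,m/h .$$
By (3) it obeys the stated bound for large $\ell$. In particular $|D-1|\le\frac12$ on the right half-plane. It is also bounded on $|\operatorname{Re}w|\le\eta/2$, so $D'$ is bounded on the axis.

*Causality.* We have $ED=E+B_Nug=(E-R)+B_Ng_1$. Therefore
$$\Theta=\frac{e^{\varepsilon w}m}{h^*D^*}\,\big((E-R)+B_Ng_1\big).$$
Each factor is holomorphic and of polynomial growth on the closed left half-plane. For $g_1$ near the axis this follows from its definition and the bound on $g$. Since $|\Theta|=1$ on the axis, the Phragmén–Lindelöf principle shows that $\Theta$ is inner. The identity $\gamma\overline\theta^{\,2}=B_N\Theta$ gives self-duality.

*The supertrace.* By Lemma 2, on the axis,
$$\kappa_\Theta-\kappa_{B_N}=H+\log Q+2\operatorname{Re}(D'/D).\tag{4}$$
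So $\kappa_S=\kappa_\Theta+\kappa_{B_N}$ has logarithmic growth, and $Z(f)$ is of trace class for every test function.

Let $f$ be supported in $(-\log X,\log X)$. Then $\widehat f\,'\log D$ is holomorphic and $O((1+|w|)^{-2})$ on the right half-plane, so its integral along the axis is zero. Integrating by parts, $\int\widehat f\,(D'/D)\,d\tau=0$. The same argument for $\overline{f(-t)}$ disposes of the conjugate term. Hence (4) gives $\mathbf T(Q,X)$ $\bullet$

When the $\mu_j$ are real, every step respects complex conjugation, so that $D(\overline w)=\overline{D(w)}$.

## The largest window

In the converse the system need not be self-dual, and the zeros of $B$ may lie anywhere.

**Theorem III:** Let $\ell$ be large in terms of $L$ and $\varepsilon$, and let
$$X=e^{2\varepsilon}Q\left(\frac{(1+2\varepsilon)\sigma\ell}{2\pi d}\right)^d .$$
Then no graded system with at most $N$ odd states satisfies $\mathbf T(Q,X)$ $\bullet$

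**Proof:** Suppose that $(\Theta,B)$ does. Put $c=(1+2\varepsilon)\sigma\ell$ and $T=\log X$, and note that $T\ge\ell$. Write $B$ as a constant times $p/p^*$, where $p$ is a polynomial of degree at most $N$ with
$$\max_{|w|=\sigma}|p(w)|=1 .$$
We shall prove that this maximum is less than $1$.

*The time delay is tempered.* Fix $f_0\in C_c^\infty(-1,1)$ with $\widehat f_0\ge0$ on the axis and $\widehat f_0(i\tau)\ge1$ for $|\tau|\le1$. Apply the hypothesis and Lemma 2 to $f_0(t)e^{-iyt}$. As $\int\kappa_B\,d\tau\le2\pi N$, we find
$$\int_{y-1}^{y+1}\kappa_\Theta\,d\tau\le C\big(\sigma+\ell+\log(2+|y|)\big).\tag{5}$$
So $\Theta$ continues across the axis. The function
$$v=\Theta'/\Theta-B'/B-H-\log Q$$
is real and real-analytic on the axis, and $|v|$ satisfies (5) too. The hypothesis becomes
$$\int\widehat f\,v\,d\tau=0\qquad(f\in C_c^\infty(-T,T)).\tag{6}$$

*Recovering $D$.* Let $\alpha(t)$ be a translate of a fixed smooth function, equal to $0$ for $t\le T-\varepsilon$ and to $1$ for $t\ge T-\varepsilon/2$. In the open right half-plane define
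$$k(z)=\int\alpha(t)e^{-zt}\frac{dt}t,\qquad\Lambda(w)=-\int v(iy)\,k(w-iy)\frac{dy}{2\pi}.$$
We have
$$|k(z)|\le C\Big(1+\log^+\frac1{|z|}\Big)(1+|z|)^{-3}e^{-(T-\varepsilon)\operatorname{Re}z}.$$
For $|z|\ge1$ this follows from three integrations by parts. For $|z|<1$, cut the integral at $T+1/|z|$ and integrate the tail by parts. With (5) we obtain
$$|\Lambda(w)|\le C\big(\sigma+\ell+\log(2+|\tau|)\big)\Big(1+\log^+\frac1{\operatorname{Re}w}\Big)e^{-(T-\varepsilon)\operatorname{Re}w}.\tag{7}$$

For $w=x+i\tau$, the number $2\operatorname{Re}\Lambda'(w)$ is the integral of $v$ against the transform of $\alpha(|t|)e^{-x|t|-i\tau t}$. Here $\alpha(|t|)$ may be replaced by $1$. Indeed the difference has compact support in $(-T,T)$ and a transform with quadratic decay, so (6) applies to it by regularization.

Thus $2\operatorname{Re}\Lambda'$ is the Poisson integral of $v$. By Schwarz reflection $\Lambda$ continues across the axis, and $2\operatorname{Re}\Lambda'=v$ there.

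Put $D=e^\Lambda$. Comparing logarithmic derivatives on the axis gives
$$\Phi:=Q^w\gamma pD=\text{const}\cdot\Theta\,p^*D^* .$$
The two expressions show that $\Phi$ is entire. Moreover
$$\Phi(w)=O\big((2+|w|)^{N+C}\big)\qquad(\operatorname{Re}w\le\eta),\tag{8}$$
where the implied constant may depend on the system but the exponent $C$ does not. For $\operatorname{Re}w\le-1$ this follows from (7). For $|\operatorname{Re}w|\le1$, bound the subharmonic function $\log|\Phi|$ by its mean on a unit disc, and use the integrability of $\log^+(1/|\operatorname{Re}w|)$.

Since $T\ge\ell$ is large, (7) also gives $|\Lambda|\le\sigma+1+\frac12\log(2+|\tau|)$ on $\operatorname{Re}w\ge\eta$. Using $|D-1|\le|\Lambda|e^{|\Lambda|}$, we may write on that half-plane
$$D=1+(e^{-2\varepsilon}X)^{-w}g,\qquad|g(w)|\le C^\sigma\ell\,(2+|\tau|)\,e^{-\varepsilon\operatorname{Re}w}.\tag{9}$$

*Testing against Kaiser's window.* Choose $a\in[2\sigma,2\sigma+1]$ at distance at least $1/C$ from all the depths. Put
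$$\Pi(w)=\prod_{\sigma_j<a}\frac{w-b_j}\sigma,\qquad m(w)=\left(\frac{e^{\varepsilon w/n}-1}{\varepsilon w/n}\right)^n,\qquad n=\lceil C_1\sigma\rceil .$$
We have $\deg\Pi\le C\sigma$, and $|(e^\zeta-1)/\zeta|\le3\max(1,e^{\operatorname{Re}\zeta})/(1+|\zeta|)$. So, given a constant $C_2$, we may choose $C_1$ such that
$$|m(w)|\Big(1+\frac{|w|}\sigma\Big)^{N+\deg\Pi}\le C^\sigma\max(1,e^{\varepsilon\operatorname{Re}w})\,(1+|w|)^{-C_2}.\tag{10}$$
We take $C_2$ large enough to outweigh the fixed powers of $|w|$ in (8), (9) and $h$, with $|w|^{-2}$ to spare.

Let $r$ be a polynomial of degree less than $\deg\Pi$, with $|r|\le1$ on $|w|=\sigma$. By the maximum principle, $|pr|\le(1+|w|/\sigma)^{N+\deg\Pi}$ everywhere. Take $F$ from Lemma 4. Closing the contour to the left, which (8) and (10) permit, we get
$$\int_{\operatorname{Re}w=\eta}\Phi\,r\,m\,h^*F\,dw=0 .$$
Put $A=Q^w\gamma\,m\,h^*F$. By (9) and $\gamma h^*=\rho h$, this identity reads
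$$\int_{\operatorname{Re}w=\eta}A\,pr\,dw=-\int_{\operatorname{Re}w=\eta}(F_1+F_2)\,h\,g\,m\,pr\,dw .$$
The term with $F_1$ vanishes, as one sees by closing the contour to the right. The term with $F_2$ is at most $C^\sigma\ell\sqrt c\le\ell^{C\sigma}$.

On the left side move the line to $\operatorname{Re}w=-a$. By Lemma 1 (for $\gamma$ itself), Lemma 4(a) and (10), the new integral is at most
$$C^\sigma e^cQ^{-2\sigma}\sigma^{-2d\sigma}=C^\sigma e^{c-2\sigma\ell}\le C^\sigma .$$
Hence
$$\Big|\sum\operatorname{Res}(A\,pr)\Big|\le\ell^{C\sigma},\tag{11}$$
the sum being over the distinct zeros of $\Pi$.

*Interpolation.* Let $R$ be the sum of the polar parts of $Ap$ at these points. For $r(w)=(\Pi(z)-\Pi(w))/(z-w)$ the sum in (11) is $\Pi(z)R(z)$. If $|z|\le C\sigma$, this polynomial is bounded by $C^\sigma$ on $|w|=\sigma$. So
$$|\Pi(z)R(z)|\le\ell^{C\sigma}\qquad(|z|\le C\sigma).\tag{12}$$

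The distinct poles of $L$ are uniformly separated. Let $\Sigma$ be the union of circles of a fixed small radius, less than $\eta$, around the distinct points among $b_0,\dots,b_N$. Put $\Pi_1=\prod_{j\le N}(w-b_j)/\sigma$. From a point of $\Sigma$, the $j$-th nearest pole is at distance at least $j/C$. Since $k!/y^k\ge e^{-y}$, both $|\Pi|$ and $|\Pi_1|$ are at least $C^{-\sigma}$ on $\Sigma$.

If $C_1$ was chosen large, then $|\varepsilon w/n|\le1$ on $\Sigma$, so that $|m|\ge4^{-n}$ there. Lemma 1 and Lemma 4(c) give, on $\Sigma$,
$$|A|\ge Q^{-\sigma-\eta}\sigma^{-d\sigma}e^c\ell^{-C\sigma}\ge e^{\varepsilon\sigma\ell}\ell^{-C\sigma}.\tag{13}$$

Inside $\Sigma$ the function $A$ has no zero, and its poles have the same orders as those of $L$. So $p-R/A=(Ap-R)/A$ vanishes at $b_0,\dots,b_N$, with multiplicity. As $\deg p\le N$, Hermite's interpolation formula applies:
$$p(z)=\frac1{2\pi i}\int_\Sigma\frac{R(w)}{A(w)}\;\frac{\Pi_1(w)-\Pi_1(z)}{(w-z)\Pi_1(w)}\,dw .$$
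By (12) and (13), $|p(z)|\le(\ell^Ce^{-\varepsilon\ell})^\sigma$ for $|z|=\sigma$. For large $\ell$ this is less than $1$, a contradiction $\bullet$

As $\varepsilon$ is arbitrary, and $\ell\to\infty$ exactly when $Q+N\to\infty$, Theorems II and III give the main result.

**Theorem IV:** Let $X_N(Q)$ be the supremum of the $X$ for which some graded system with at most $N$ odd states satisfies $\mathbf T(Q,X)$. For fixed $L$, as $Q+N\to\infty$ with $Q\ge1$ and $N\ge0$,
$$X_N(Q)\sim Q\left(\frac{\sigma_N\log(Q\sigma_N^d)}{2\pi d}\right)^d .$$
The same holds if only self-dual systems are allowed $\bullet$

## The real and the complex field

Let $\mathbb K$ be $\mathbb R$ or $\mathbb C$, and let $d=[\mathbb K:\mathbb R]$. Write $|x|$ for the module and $\mathcal F$ for the standard self-dual Fourier transform. Give $\mathbb K^\times$ the product $d^\times u$ of $d\log|u|$ with the probability measure on the units. The transforms
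$$\widehat\varphi(\chi;w)=\int\varphi(x)\chi(x)|x|^{1/2+w}d^\times x$$
decompose $L^2(\mathbb K)$ into copies of $L^2$, one for each character $\chi$ of the units.

By [Ta50], $\widehat{\mathcal F\varphi}(\chi;w)$ is a unimodular constant times $\gamma_\chi(w)\widehat\varphi(\overline\chi;-w)$. Here $\gamma_\chi=L_\chi/L_\chi^*$, with
$$L_\chi(w)=\Gamma_{\mathbb R}(\tfrac12+k+w)\qquad(\mathbb K=\mathbb R,\ \chi=\operatorname{sgn}^k,\ k=0,1),$$
$$L_\chi(w)=\Gamma_{\mathbb R}(\tfrac{1+|k|}2+w)\,\Gamma_{\mathbb R}(\tfrac{3+|k|}2+w)\qquad(\mathbb K=\mathbb C,\ \chi(e^{iy})=e^{iky},\ k\in\mathbb Z).$$
Weil's term $W(f)$, for $f\in C_c^\infty(\mathbb K^\times)$, is the sum of the terms of the components. As in [Bu99], systems and gradings on $L^2(\mathbb K)$ are invariant under the units, so they are direct sums over $\chi$. In particular Theorem I applies to them.

The poles of all the $L_\chi$ together correspond to the monomials in $x$, or in $z$ and $\overline z$. A monomial of degree $j$ gives a pole of depth $\frac12+\frac jd$. Given $N$, let $\nu$ be the largest integer such that the space $\mathcal P_\nu$ of polynomials of degree less than $\nu$ has dimension at most $N$. In this section put $\sigma=\frac12+\frac\nu d$.

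**Theorem V:** Consider graded systems on $L^2(\mathbb K)$ with at most $N$ odd states in all, for which $Z(f)$ is of trace class and
$$\operatorname{sTr}Z(f)=W(f)+f(1)\log Q$$
whenever $f\in C_c^\infty(\mathbb K^\times)$ is supported in $1/X<|u|<X$. As $Q+N\to\infty$, the supremum of the possible $X$ is asymptotic to
$$Q\left(\frac{\sigma\log(Q\sigma^d)}{2\pi d}\right)^d .$$
This range is reached asymptotically by systems with $\mathcal D_+=\mathcal F\mathcal D_-$ and
$$\mathcal D_-=V\big(L^2(\mathcal B)\ominus\mathcal P_\nu\big),\qquad\mathcal K_{\rm odd}=V\mathcal P_\nu .$$
Here $\mathcal B=\{|x|\le Q^{-1/2}\}$, polynomials are restricted to $\mathcal B$, and $V$ is a unitary operator commuting with the dilations such that $\|V-1\|\to0$ $\bullet$

**Proof:** Call *basic* the two factors with $k=0,1$. Each $\gamma_\chi$ is a basic $\gamma$ times $B^\chi$, the finite Blaschke product on those first poles of the basic factor which are missing from $L_\chi$.

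For the construction, apply Theorem II to each basic factor, removing its poles of depth less than $\sigma$. The first remaining depth is at least $\sigma$, so both windows have the required size. In the component $\chi$, take for $B$ the Blaschke product on the poles of $L_\chi$ of depth less than $\sigma$. Take the function $D$ of the corresponding basic factor, and put
$$\Theta_\chi=Q^w\gamma_\chi B\,D/D^*,\qquad V_\chi=\overline D/|D|,\qquad\theta_\chi=Q^{-w/2}\,\overline B\,V_\chi .$$
Then $\Theta_\chi$ is the inner function of Theorem II times a finite Blaschke product, and (4) holds in each component.

The time delays are $O(\log(2+|k|+|\tau|))$, while the transform of $f$ decreases rapidly in $k$ and $\tau$. So $Z(f)$ is of trace class, and the formulas of the components may be summed.

On the axis $\theta_{\overline\chi}(-w)=\overline{\theta_\chi(w)}$, which turns self-duality into $\mathcal D_+=\mathcal F\mathcal D_-$. The space $Q^{-w/2}\overline B\,\mathcal H_{\rm r}$ consists of the functions supported in $\mathcal B$ whose transforms vanish at the reflections of the zeros of $B$. These conditions are exactly the vanishing of the moments of degree less than $\nu$. This identifies $\mathcal D_-$ and $\mathcal K_{\rm odd}$. Finally $|V_\chi-1|\le2|D-1|$.

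For the converse, note that more than $N$ poles have depth at most $\sigma$. So in some component $\deg B$ is less than the number of such poles of $L_\chi$. In that component the pair $(\Theta,BB^\chi)$ satisfies $\mathbf T(Q,X)$ for the basic factor. If this factor has $N'+1$ poles of depth at most $\sigma$, then $\deg(BB^\chi)\le N'$ and $\sigma-2<\sigma_{N'}\le\sigma$. Theorem III gives the upper bound $\bullet$

For the unit ball, $Q=1$, the formula is simply $\operatorname{sTr}Z(f)=W(f)$. Its optimal range with $N$ odd states is
$$X\sim\frac{N\log N}{2\pi}\quad(\mathbb K=\mathbb R),\qquad X\sim\frac{N(\log N)^2}{32\pi^2}\quad(\mathbb K=\mathbb C).$$
One may instead keep a single odd state, as at a finite place, and shrink the ball. The optimal range on $\mathbb R$ is then $X\sim\frac3{4\pi}Q\log Q$. With no odd state, that is for an ordinary trace formula, it is $X\sim\frac1{4\pi}Q\log Q$.
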